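# The Glimm–Effros dichotomy with real invariants and without an inaccessible cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanovei proved that in Solovay's model every real-ordinal definable equivalence relation on the reals either embeds $E_0$ or is definably classified by countable transfinite binary sequences. We remove the inaccessible cardinal and replace the transfinite sequences by single reals: the resulting dichotomy holds in a ccc extension of $L$. We also obtain the optimal complexity of the classification in Solovay's model at every projective level from $\Delta^1_3$ on.

## 1. Introduction

Reals are elements of $2^\omega$. OD and ROD mean ordinal definable and real-ordinal definable. A *reduction* of $E$ to $F$ is a map $f$ with $xEy\iff f(x)Ff(y)$. An *embedding* is an injective reduction. $E_0$ is eventual equality on $2^\omega$.

### Previous results

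Harrington, Kechris and Louveau [HKL] proved that a Borel equivalence relation either is Borel reducible to equality on $2^\omega$ or continuously embeds $E_0$.

With invariants in $2^{<\omega_1}$, versions are known for analytic relations [HK] and coanalytic relations [H2], assuming sharps. The analytic version also holds in set-generic extensions of $L$ [K2]. For $\Sigma^1_2$ relations the dichotomy can fail (see the introduction of [K2]).

For all definable relations there are two main results.

* Under AD in $L(\mathbb R)$, Hjorth [H1] obtained the dichotomy with sets of ordinals as invariants. See [CK] for natural models of $\mathrm{AD}^+$.
* In Solovay's model, the Lévy collapse over $L$ of an inaccessible, Kanovei [K1] proved that every ROD equivalence relation either has a ROD reduction to equality on $2^{<\omega_1}$ or continuously embeds $E_0$, and not both. For OD relations the reduction is OD. For $\Sigma^1_1$ and $\Sigma^1_2$ relations it is $\Delta_1^{\rm HC}$ and $\Delta_2^{\rm HC}$, respectively.

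Both settings have large cardinal strength. In neither can the invariants be reals, because there $\omega_1$ is a definable quotient of $2^\omega$ with no definable injection into $2^\omega$.

### New results

**Theorem 1.** *There is a ccc generic extension $V$ of $L$, constructed without large cardinals, in which every ROD set of reals has the Baire property and the following holds. For every real $a$ and every $\mathrm{OD}(a)$ equivalence relation $E$ on $2^\omega$, exactly one of these is true:*

1. *$E$ has an $\mathrm{OD}(a)$ reduction to equality on $2^\omega$;*
2. *$E_0$ embeds continuously into $E$.*

We deduce this from a local statement, which is informative also when $E$ embeds $E_0$.

**Theorem 2.** *In the same model, for every OD equivalence relation $E$ on $2^\omega$ there is an OD map $U:2^\omega\to2^\omega$ such that:*

1. *$U(x)=U(y)$ if and only if $x$ and $y$ lie in the same $E$-invariant OD sets;*
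2. *each nonempty fibre of $U$ either is one $E$-class or contains the range of a continuous embedding of $E_0$ into $E$.*

**Corollary 3.** *If ZF is consistent, then so is ZF + DC + "every set of reals has the Baire property" together with the following statement. For every equivalence relation $E$ on $2^\omega$, exactly one of these holds:*
$$|2^\omega/E|\le\aleph_0,\qquad |2^\omega/E|=\aleph_1,\qquad |2^\omega/E|=2^{\aleph_0},\qquad E_0\text{ embeds continuously into }E .$$

The last theorem improves the definability clause of Kanovei's theorem in its original model.

**Theorem 4.** *In Solovay's model, let $n\ge3$ and let $E$ be a $\Delta^1_n(a)$ equivalence relation that does not continuously embed $E_0$. Then $E$ has a $\Delta^{\rm HC}_{n-1}(a)$ reduction to equality on $2^{<\omega_1}$.*

This is optimal, since any relation with such a reduction is $\Delta^1_n(a)$. The case $n=3$ extends Kanovei's bound from $\Sigma^1_2$ to all $\Delta^1_3$ relations.

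We claim no projective bounds in Theorem 1. We also do not address the question of [HK] whether their analytic dichotomy is provable in ZFC.

### Method

The model is built by amalgamation, following Shelah's model for the Baire property [Sh]. Our chain condition, *mildness*, is a variant of Shelah's sweetness and Stern's topological sweetness [St]. The main new step is Lemma 9. It turns the splitting construction of [HKL] and [K1] into a mild forcing. This replaces the countability of the relevant families of dense sets, for which Kanovei uses the inaccessible. Mildness also makes every complete subalgebra countably generated, which is why the invariants are reals.

## 2. Mild algebras

An *algebra* is a nontrivial complete Boolean algebra in the sense of $L$. Subalgebras, homomorphisms and embeddings of algebras are always complete and belong to $L$. In this section we work in $L$.

For a subalgebra $A\subseteq B$ and $b\in B$, the *projection* $\pi b=\pi_A b$ is the least element of $A$ above $b$. For $a\in A$ we have $\pi(a\wedge b)=a\wedge\pi b$. Projections along embeddings are defined in the same way.

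If $A$ is a common subalgebra of $B$ and $C$, the *amalgam* $B\otimes_AC$ is the completion of
$$\{(b,c)\in B\times C:\pi b\wedge\pi c\ne0\},$$
ordered coordinatewise. We use two standard facts.

* The amalgam contains $B$ and $C$ as subalgebras, with their copies of $A$ identified. In it, $b\wedge c\neq0$ iff $\pi b\wedge\pi c\ne0$, and these meets are dense.
* It is equivalent to $A*(B/\dot K\times C/\dot K)$, where $\dot K$ names the $A$-generic. So its generics correspond to pairs of generics that have the same trace $K$ on $A$ and are mutually generic over $L[K]$ for the quotients.

**Definition.** An algebra is *mild* if it carries a second countable topology in which $b_k\to b$ implies $\liminf b_k=\limsup b_k=b$. Here $\liminf b_k=\bigvee_N\bigwedge_{k\ge N}b_k$, and $\limsup$ is dual.

**Lemma 5.** *Let $B$ be an algebra, $X$ a second countable space, and $e:X\to B^+$ a map whose range is dense in the forcing order. Suppose that $x_k\to x$ implies $e(x)\le\liminf e(x_k)$. Then $B$ is ccc and mild.*

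*Proof.* Suppose $Y\subseteq X$ is uncountable and the elements $e(y)$, $y\in Y$, are pairwise disjoint. Since $Y$ is not discrete, some $y\in Y$ is a limit of points $y_k\in Y\setminus\{y\}$. Then $e(y)\le\liminf e(y_k)\le\neg e(y)$, a contradiction. So $B$ is ccc.

Add to $X$ an isolated point with $e$-value $0$. For each $b\in B$ choose sequences in $X$ with
$$b=\bigvee_l e(x^b_l),\qquad \neg b=\bigvee_l e(y_l^b).$$
Give $B$ the topology induced by this injection into $X^\omega\times X^\omega$. If $b_k\to b$, then for each $l$,
$$e(x_l^b)\le\liminf_k e(x_l^{b_k})\le\liminf_k b_k .$$
Thus $b\le\liminf b_k$. Likewise $\neg b\le\liminf\neg b_k=\neg\limsup b_k$. ∎

In particular, mild algebras are ccc. Every element of a mild algebra is a limit of a sequence from a fixed countable topologically dense set. Hence the algebra has size at most $\aleph_1$ and is generated by that set. Every homomorphism on it, and every $L$-generic ultrafilter on it, is determined by its restriction to that set.

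**Lemma 6.** *Mildness is preserved by subalgebras, restrictions $B{\restriction}b$, countable products, amalgams, and completions of unions of countable chains of subalgebras.*

*Proof.* For the first two, use the subspace topology. For a product or a chain of algebras $B_m$, apply Lemma 5 to the disjoint sum of the spaces $B_m^+$.

For an amalgam, apply Lemma 5 to $X=\{(b,c):b\wedge c\ne0\}$ with $e(b,c)=b\wedge c$. The hypothesis holds because
$$\liminf b_k\wedge\liminf c_k=\liminf(b_k\wedge c_k).\qquad∎$$

## 3. The model

In $L$, fix a transitive $M\prec H(\omega_2)$ of size $\aleph_1$ with $M^\omega\subseteq M$. Call an algebra *small* if it is mild and belongs to $M$.

Subalgebras of small algebras, and homomorphisms between small algebras, are determined by countable subsets of $M$. So they belong to $M$. By elementarity, small algebras are closed under the operations of Lemma 6.

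Build an increasing chain $\langle B_\alpha:\alpha<\omega_1\rangle$ of small algebras, starting with $B_0=\{0,1\}$. At limits take the completion of the union. At successors use bookkeeping to arrange the following: for every embedding of some $B_\beta$ into a small algebra $C$, there is $\alpha\geq\beta$ such that $B_{\alpha+1}$ is a copy of $B_\alpha\otimes_{B_\beta}C$ extending $B_\alpha$. There are only $\aleph_1$ such tasks. Put $\mathbb B=\bigcup_\alpha B_\alpha$.

The algebra $\mathbb B$ is ccc. Indeed, let $W$ be a maximal antichain. Projecting $W$ to the ccc algebra $B_\beta$, we find a countable $W_\beta\subseteq W$ such that each element of $B_\beta^+$ is compatible with a member of $W_\beta$. Choose a limit $\alpha$ with $W_\beta\subseteq B_\alpha$ for all $\beta<\alpha$. Then $\bigcup_{\beta<\alpha}W_\beta$ is predense in $B_\alpha$, hence in $\mathbb B$, so it equals $W$.

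It follows that $\mathbb B$ is complete. By countable generation, every embedding of a small algebra into $\mathbb B$ has its range in some $B_\alpha$.

**Lemma 7.**

1. *If $C$ is small and $A$ is a subalgebra of $C$, every embedding $A\to\mathbb B$ extends to an embedding $C\to\mathbb B$.*
2. *Every isomorphism between subalgebras of some $B_\alpha$ extends to an automorphism of $\mathbb B$.*
3. *If $A$ is a subalgebra of some $B_\alpha$ and $b\in\mathbb B\setminus A$, some automorphism of $\mathbb B$ fixes $A$ pointwise and moves $b$.*

*Proof.* (1) The range lies in some $B_\beta$. Use the task $B_\beta\to B_\beta\otimes_AC$.

(2) Put $\alpha_0=\alpha$. By (1), extend the isomorphism to an embedding $f_0:B_{\alpha_0}\to B_{\alpha_1}$. Extend $f_0^{-1}$ to $f_1:B_{\alpha_1}\to B_{\alpha_2}$, and so on, with the $\alpha_n$ strictly increasing. Then $\bigcup_n f_{2n}$ is an automorphism of $\bigcup_nB_{\alpha_n}$, and it extends to the completion $B_{\sup\alpha_n}$. Repeat this $\omega_1$ times, taking unions and completions at limits.

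(3) Take $\beta\geq\alpha$ with $b\in B_\beta$. Since $\pi b\wedge\pi(\neg b)\ne0$, the two copies of $b$ in $B_\beta\otimes_AB_\beta$ differ. Embed this amalgam in $\mathbb B$ so that the left copy of $B_\beta$ is mapped identically. The right copy gives an embedding of $B_\beta$ that fixes $A$ and moves $b$. Apply (2). ∎

Let $G$ be $\mathbb B$-generic over $L$. Put $V=L[G]$ and $G_\alpha=G\cap B_\alpha$. Then $\omega_1^V=\omega_1^L$. From now on, a *generic* means an $L$-generic ultrafilter **that belongs to $V$**, and OD is computed in $V$.

**Lemma 8.** *Let $Q$ be small.*

(a) *Every $Q$-generic is $i^{-1}G$ for some embedding $i:Q\to\mathbb B$.*

(b) *For every OD set $Y$ of $Q$-generics there is $t\in Q$ such that, for all $Q$-generics $g$, we have $g\in Y\iff t\in g$. Every OD subset of $L$ belongs to $L$.*

(c) *Let $A$ be a subalgebra of $Q$, let $K$ be $A$-generic, and let $q\in Q$ satisfy $\pi q\in K$. For every $\alpha<\omega_1$ there is a $Q$-generic $h\supseteq K\cup\{q\}$ that is $Q/K$-generic over $L[K,G_\alpha]$. In particular, every $q\in Q^+$ belongs to a generic.*

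*Proof.* (a) Let $\dot g$ name the given generic. Choose $b\in G$, $b\ne1$, forcing that $\dot g$ is $Q$-generic over $L$. Then $q\mapsto b\wedge[\![q\in\dot g]\!]$ is a homomorphism $Q\to\mathbb B{\restriction}b$. Lemma 7(1), applied to $2\times2\subseteq Q\times Q$, gives an embedding $Q\to\mathbb B{\restriction}\neg b$. Let $i$ be the pointwise join of these two maps.

(b) Fix a definition of $Y$ from ordinals. For an embedding $i:Q\to\mathbb B$, let $t_i$ be the Boolean value of the statement that $i^{-1}\dot G$ satisfies this definition. For each automorphism $\sigma$ of $\mathbb B$ we have $\sigma(t_i)=t_{\sigma i}$.

By Lemma 7(3), $t_i\in i[Q]$. By Lemma 7(2), $t=i^{-1}(t_i)$ does not depend on $i$. Now apply (a). The second assertion follows because, by Lemma 7(3), statements with parameters in $L$ have Boolean value $0$ or $1$.

(c) Write $K=i^{-1}G$, and increase $\alpha$ so that $i[A]\subseteq B_\alpha$. In $C=B_\alpha\otimes_AQ$, the element $c=q\vee\neg\pi q$ is compatible with every element of $B_\alpha^+$. So $b\mapsto b\wedge c$ embeds $B_\alpha$ into $C{\restriction}c$.

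Lemma 7(1) gives an embedding $j:C{\restriction}c\to\mathbb B$ with $j(b\wedge c)=b$ for $b\in B_\alpha$. Then $j^{-1}G$ generates a $C$-generic that contains $c$ and extends $G_\alpha$. Let $h$ be its trace on $Q$. ∎

A *name* for $Q$ will mean a sequence $\tau\in Q^\omega\cap L$. Its value $\tau[g]$ is the characteristic function of $\{n:\tau(n)\in g\}$. Every real of $V$ is the value of a name for some $B_\alpha$.

## 4. The splitting lemma

Fix a small algebra $Q$ and a subalgebra $A$. Put
$$P=\{(p,q)\in Q\times Q:\pi p\wedge\pi q\ne0\},$$
so that $Q\otimes_AQ$ is the completion of $P$.

A *coupling* is a triple $(R,i_0,i_1)$, where $R$ is small and $i_0,i_1:Q\to R$ are homomorphisms that agree on $A$. It is *full* if $i_0p\wedge i_1q\neq0$ for all $(p,q)\in P$. In that case $i_0$ and $i_1$ are embeddings.

We write concatenation of sequences as juxtaposition.

**Lemma 9.** *Let $(R,i_0,i_1)$ be a full coupling and let $K$ be $A$-generic. In $V$ there is a family $\langle g_z:z\in2^\omega\rangle$ of $Q$-generics extending $K$ such that:*

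(i) *for each $q\in Q$, the set $\{z:q\in g_z\}$ is clopen;*

(ii) *for all $k$ and $z$ there is an $R$-generic $F$ with $g_{0^k0z}=i_0^{-1}F$ and $g_{0^k1z}=i_1^{-1}F$;*

(iii) *for each dense open $D\subseteq P$ in $L$ there is $n$ such that $g_y\times g_z$ meets $D$ whenever $y$ and $z$ differ at some place $\ge n$.*

*In particular, if $y$ and $z$ are not $E_0$-equivalent, then $(g_y,g_z)$ is generic for $Q\otimes_AQ$.*

*Proof.* Steps 1–4 take place in $L$.

**Step 1: finite amalgams.** We define small algebras $C_n$ and embeddings $v_u:Q\to C_n$ for $u\in2^n$. Let $C_0=Q$ and $v_\emptyset=\mathrm{id}$. Let
$$C_{n+1}=(C_n\otimes_QR)\otimes_QC_n,$$
where the first amalgam identifies $v_{0^n}$ with $i_0$, and the second identifies $i_1$ with $v_{0^n}$. We obtain embeddings $j_n^0,j_n^1:C_n\to C_{n+1}$ and $\rho_n:R\to C_{n+1}$. Put $v_{u\epsilon}=j_n^\epsilon v_u$. Then
$$v_{0^n\epsilon}=\rho_n i_\epsilon\qquad(\epsilon<2).\tag{1}$$

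By induction, all the $v_u$ with $u\in2^n$ agree on $A$. So we regard $A$ as a subalgebra of every $C_n$, fixed by the maps $j_n^\epsilon$.

For $s\in2^l$, let $j_{n,s}=j_{n+l-1}^{s(l-1)}\cdots j_n^{s(0)}:C_n\to C_{n+l}$. Thus $j_{n,s}v_u=v_{us}$.

For $b_0,b_1\in C_n$ we have
$$\pi b_0\wedge\pi b_1\ne0\ \Longrightarrow\ j_n^0b_0\wedge j_n^1b_1\ne0.\tag{2}$$
To see this, let $p_\epsilon\in Q$ be the projection of $b_\epsilon$ along $v_{0^n}$. Then $(p_0,p_1)\in P$, so $r=i_0p_0\wedge i_1p_1\ne0$. The projection of $r$ along $i_0$ is nonzero and below $p_0$. Hence $b_0\wedge r\ne0$ in the first amalgam. The projection of $b_0\wedge r$ along $i_1$ is nonzero and below $p_1$, which gives (2).

**Step 2: the forcing.** A *promise* is a sequence $d=\langle(p_l,q_l):l<\omega\rangle$ in $P$ whose downward closure $D_d$ is dense in $P$. Since $P$ is ccc, every dense open set includes some $D_d$.

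A condition of $\mathbb T$ is a triple $(n,b,d)$ with $b\in C_n^+$ and $d$ a promise. Put $(m,c,d')\le(n,b,d)$ if $m\ge n$, $D_{d'}\subseteq D_d$, and:

* **(T1)** $c\le j_{n,s}(b)$ for all $s\in2^{m-n}$;
* **(T2)** whenever $u,w\in2^m$ differ at some place $\ge n$, there is $(p,q)\in D_d$ with $c\le v_u(p)\wedge v_w(q)$.

To check transitivity, let $(m',c',d'')\le(m,c,d')\le(n,b,d)$. Condition (T1) follows by composing embeddings. For (T2), consider $us,wt\in2^{m'}$ that differ at some place $\geq n$, where $u,w\in2^m$. If $s\ne t$, use $D_{d'}\subseteq D_d$. If $s=t$, apply $j_{m,s}$ to the inequality given by (T2) for $c,u,w$.

**Step 3: the level can be increased.** Given $(n,b,d)$, start with $b_0=b_1=b$. We shrink these elements finitely often, keeping $\pi b_0\wedge\pi b_1\ne0$.

Treat each triple $(\epsilon,u,w)\in2\times2^n\times2^n$ in turn. Let $p$ be the projection of $b_\epsilon$ along $v_u$, and $q$ that of $b_{1-\epsilon}$ along $v_w$. Then $(p,q)\in P$. Choose $(p',q')\le(p,q)$ in $D_d$. Replace $b_\epsilon$ by $b_\epsilon\wedge v_u(p')$, and $b_{1-\epsilon}$ by $b_{1-\epsilon}\wedge v_w(q')$. The new projections to $A$ are $\pi p'$ and $\pi q'$, which are compatible.

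At the end, $(n+1,\ j_n^0b_0\wedge j_n^1b_1,\ d)$ is a condition by (2), and it extends $(n,b,d)$.

**Step 4: the completion of $\mathbb T$ is mild.** Topologize $\mathbb T$ as a subspace of $\bigsqcup_n C_n\times(Q\times Q)^\omega$. Suppose
$$t_k=(n,b_k,d_k)\longrightarrow t=(n,b,d),$$
where $d_k=\langle(p_l^k,q_l^k)\rangle_l$ and $d=\langle(p_l,q_l)\rangle_l$.

First, the open set $D^*=\bigcap_kD_{d_k}$ is dense in $P$. Any element of $P$ has an extension $(p,q)$ below some $(p_l,q_l)$. Then $p\le\liminf_kp_l^k$ and $q\le\liminf_kq_l^k$. Since $\pi$ preserves joins, for some $N$ we have
$$\Big(p\wedge\bigwedge_{k\ge N}p_l^k,\ \ q\wedge\bigwedge_{k\ge N}q_l^k\Big)\in P.$$
This pair lies in $D_{d_k}$ for all $k\ge N$. Finitely many further extensions put it in $D^*$.

Now let $t'=(m,c,d')\le t$. For each pair $(u,w)$ as in (T2), choose $l(u,w)$ with $c\le v_u(p_{l(u,w)})\wedge v_w(q_{l(u,w)})$. Put
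$$c_k=\bigwedge_{s\in2^{m-n}}j_{n,s}(b_k)\ \wedge\ \bigwedge_{(u,w)}\big(v_u(p^k_{l(u,w)})\wedge v_w(q^k_{l(u,w)})\big).$$
These meets are finite, so $c\le\liminf c_k$. Hence $c'=c\wedge\bigwedge_{k\ge N}c_k\ne0$ for some $N$. Choose a promise $d''$ with $D_{d''}\subseteq D_{d'}\cap D^*$. Then $(m,c',d'')$ extends $t'$ and every $t_k$ with $k\ge N$.

Thus $t\le\liminf t_k$ in the completion, which is mild by Lemma 5. The whole construction takes place in $H(\omega_2)$ with parameters in $M$, so the completion is small.

**Step 5: the generics.** The map $\varpi(n,b,d)=\pi b$ from $\mathbb T$ onto $A^+$ preserves order. If $0<a\le\pi b$, then $(n,b\wedge a,d)$ is an extension of $(n,b,d)$ with $\varpi$-value $a$. So $\varpi$ is a projection of forcing notions, and it induces an embedding of $A$ into the completion of $\mathbb T$. By Lemma 8(c), $V$ contains an $L$-generic filter $H\subseteq\mathbb T$ with $\varpi[H]\subseteq K$.

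For $k<\omega$ and any real $z\in V$, let
$$H_{k,z}=\{c\in C_k:\exists(n,b,d)\in H\ \ (n\ge k\text{ and }b\le j_{k,\,z{\restriction}(n-k)}(c))\}.$$
By (T1), every condition of $H$ below a witness is again a witness. By Step 3, $H$ has conditions of arbitrarily high level. So $H_{k,z}$ is a proper filter.

Let $\Delta\in L$ be dense in $C_k^+$. Given $(n,b,d)$ with $n\ge k$, we can shrink $b$ finitely often so that, for every $s\in2^{n-k}$, it lies below a member of $j_{k,s}[\Delta]$. Some condition of $H$ therefore has this property. Hence every $H_{k,z}$ is $C_k$-generic.

Put $g_z=H_{0,z}$. If $a\in g_z\cap A$, then $\pi b\le a$ for some $(n,b,d)\in H$, so $a\in K$. Thus $g_z\cap A=K$.

The set in (i) is open by definition. Its complement is the corresponding set for $\neg q$, so it is clopen.

For $u\in2^k$ we have $g_{uz}=v_u^{-1}H_{k,z}$. By (1), $F=\rho_k^{-1}H_{k+1,z}$ therefore witnesses (ii).

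For (iii), choose $(n,b,d)\in H$ with $D_d\subseteq D$. Given $y$ and $z$, apply (T2) to an extension in $H$ of sufficiently high level. ∎

## 5. Proof of Theorem 2

Let $E$ be an OD equivalence relation. For the moment fix a small algebra $Q$ and a name $\tau$. For $Q$-generics, write $g\sim h$ if $\tau[g]\,E\,\tau[h]$. Define
$$A=\{a\in Q:\ a\in g\iff a\in h\ \text{ whenever }g\sim h\}.$$
This set is OD, so it lies in $L$. By genericity it is closed under complements and constructible joins, so it is a subalgebra. If the OD set $Y$ in Lemma 8(b) is $\sim$-invariant, then its element $t$ lies in $A$. This has two consequences.

**(F1)** *If $g\cap A=h\cap A$, then $\tau[g]$ and $\tau[h]$ lie in the same $E$-invariant OD sets.*

**(F2)** *If $\pi p\in g$, then there is $h\sim g$ with $p\in h$.*

(F1) is immediate. For (F2), let $t\in A$ correspond to $\{g:\exists h\sim g\ (p\in h)\}$. Every generic containing $p$ contains $t$, so $p\le t$ by Lemma 8(c). Hence $\pi p\le t$.

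**Lemma 10.** *Let $K$ be $A$-generic. Either all $Q$-generics extending $K$ are $\sim$-equivalent, or there is a continuous embedding of $E_0$ into $E$ with range in $\{\tau[g]:g\supseteq K\}$.*

*Proof.* Let $P$ be as in §4. By Lemma 8(b), there is $e\in Q\otimes_AQ$ such that a generic pair $(g,h)$ for this amalgam contains $e$ iff $g\sim h$.

**Case 1:** some $(p,q)\in P$ below $e$ has $\pi p\wedge\pi q\in K$.

Let $g_0,g_1$ extend $K$. Equivalent generics have the same trace on $A$, so by (F2) we may assume that both contain $p$. Choose $\alpha$ with $g_0,g_1\in L[G_\alpha]$. Lemma 8(c) gives $h\supseteq K\cup\{q\}$ that is $Q/K$-generic over $L[G_\alpha]$. Both pairs $(g_\epsilon,h)$ are generic for the amalgam and contain $e$. So $g_0\sim h\sim g_1$.

**Case 2:** otherwise. Then no generic pair for the amalgam with trace $K$ is $\sim$-equivalent.

Call $(R,i_0,i_1)$ *good* if $R$ is small, $i_0,i_1:Q\to R$ are homomorphisms, and $i_0^{-1}F\sim i_1^{-1}F$ for every $R$-generic $F$. A good triple is a coupling: for $a\in A$, no generic separates $i_0a$ from $i_1a$, so they are equal. The set of good triples is OD, so it lies in $L$. We shall find a full one.

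Let $(p,q)\in P$. Take a generic $g$ containing $p\wedge\pi q$. By (F2), take $h\sim g$ containing $q$. By Lemma 8(a), there are $\alpha$ and embeddings $f_0,f_1:Q\to B_\alpha$ with $g=f_0^{-1}G_\alpha$ and $h=f_1^{-1}G_\alpha$.

Let $r\in B_\alpha$ correspond, by Lemma 8(b), to $\{F:f_0^{-1}F\sim f_1^{-1}F\}$. Then $r\in G_\alpha$. The algebra $B_\alpha{\restriction}r$, with the maps $i_\epsilon(\cdot)=f_\epsilon(\cdot)\wedge r$, is a good triple. It satisfies $i_0p\wedge i_1q\ne0$, since this element lies in $G_\alpha$.

Now argue in $L$. For each good triple, the set
$$\{(p,q)\in P:i_0p\wedge i_1q\ne0\}$$
is open in the topology that $P$ inherits from $Q\times Q$. Indeed, its complement is sequentially closed, because homomorphisms preserve $\liminf$. We have just shown that these sets cover $P$. By second countability, countably many of them cover $P$.

The product of the corresponding algebras, with the induced homomorphisms, is a full coupling. It is good, since a generic for a product algebra concentrates on one factor.

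Apply Lemma 9 to this coupling and $K$. By (i), the map $z\mapsto\tau[g_z]$ is continuous.

The pairs $(0^k0z,0^k1z)$ generate $E_0$: by induction on $n$, they connect $uz$ to $wz$ for all $u,w\in2^n$ and all $z$. So (ii) and goodness show that $yE_0z$ implies $g_y\sim g_z$. If $y$ and $z$ are not $E_0$-equivalent, then $(g_y,g_z)$ is generic for the amalgam with trace $K$, so $g_y\not\sim g_z$.

It remains to arrange injectivity. Let $D$ consist of those $(p,q)\in P$ such that either $(p,q)\le e$, or $p$ and $q$ decide some digit of $\tau$ differently. This set is open in the forcing order. It is dense, because every condition belongs to a generic pair, and a generic pair omitting $e$ gives two different values of $\tau$.

Take $n$ as in (iii) for $D$. In Case 2, no member of $g_y\times g_z$ is below $e$. Hence $z\mapsto\tau[g_{0^nz}]$ is injective, and it is the required embedding. ∎

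We now define $U$. In $L$, list all pairs consisting of a small algebra and a name for it as $\langle(Q_\xi,\tau_\xi):\xi<\omega_1\rangle$. The sequence of associated subalgebras $A_\xi$ is OD, so it lies in $L$. In $L$, choose a topologically dense sequence $\langle a_{\xi,n}:n<\omega\rangle$ in each $A_\xi$. Also choose distinct reals $r_\xi$, $\xi<\omega_1$.

For a real $x$, let $\xi(x)$ be the least $\xi$ such that $\tau_\xi[g]\,E\,x$ for some $Q_\xi$-generic $g$. Let $K(x)=g\cap A_{\xi(x)}$ for any such $g$. This does not depend on the choice of $g$. Let $U(x)$ be a real coding the pair
$$\big(r_{\xi(x)},\ \{n:a_{\xi(x),n}\in K(x)\}\big).$$

The map $U$ is OD and $E$-invariant, and $U(x)$ determines both $\xi(x)$ and $K(x)$. If $U(x)=U(y)$, then $x$ and $y$ lie in the same invariant OD sets by (F1). The converse holds because each digit of $U$ defines an invariant OD set. This proves part 1.

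By part 1 and (F1), the fibre containing $x$ is the $E$-saturation of $\{\tau_{\xi(x)}[g]:g\supseteq K(x)\}$. Lemma 10 now gives part 2. ∎

## 6. Proofs of Theorem 1 and Corollary 3

We need two regularity properties of familiar kinds (compare [Sh], [St], [T]), which we verify for our model.

**Lemma 11.** *In $V$, every ROD set of reals has the Baire property.*

*Proof.* We use the universal meager forcing $\mathbb U$ of [Sh]. Its conditions are pairs $(n,T)$, where $T\subseteq2^{<\omega}$ is a nonempty pruned tree and $[T]$ is nowhere dense. The order is given by $(m,T')\le(n,T)$ iff $m\ge n$, $T'\supseteq T$ and $T'\cap2^n=T\cap2^n$. This forcing adds a meager set covering all nowhere dense closed sets coded in the ground model.

Suppose that such trees $T_k$ converge pointwise to $T$, and let $(m,T')\le(n,T)$. Choose $N$ so that $T_k\cap2^m=T\cap2^m$ for all $k\ge N$. Put $T''=T'\cup\bigcup_{k\ge N}T_k$. A node outside $T$ belongs to only finitely many $T_k$, so
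$$[T'']=[T']\cup\bigcup_{k\ge N}[T_k].$$
This set is closed and meager, hence nowhere dense. So $(m,T'')$ extends $(m,T')$ and every $(n,T_k)$ with $k\ge N$. Thus $(n,T)$ forces that almost all $(n,T_k)$ are in the generic filter.

Now consider the dense set of conditions $(b,n,\dot T)$ in $B_\alpha*\dot{\mathbb U}$ where $1$ forces that $\dot T$ is a tree of this kind. Identify $\dot T$ with $\langle[\![s\in\dot T]\!]:s\in2^{<\omega}\rangle$, and use the product topology. Convergence of names forces pointwise convergence of the trees. By the previous paragraph, the limit of a convergent sequence of conditions forces almost all its terms into the generic filter.

By Lemma 5 and elementarity, the completion of $B_\alpha*\dot{\mathbb U}$ is small. By Lemma 8(c), $V$ contains a $\mathbb U$-generic over $L[G_\alpha]$. So the Cohen reals over $L[G_\alpha]$ are comeager in $V$.

Let $Y$ be $\mathrm{OD}(a)$, with $a\in L[G_\alpha]$. The Cohen algebra $\mathbb C$ is small, by Lemma 5 with $X$ countable and discrete. Apply Lemma 8(b) to $B_\alpha\otimes_{\{0,1\}}\mathbb C$, using a name for $a$. We get $t$ such that a Cohen real $c$ over $L[G_\alpha]$ lies in $Y$ iff $b\wedge[c{\restriction}n]\le t$ for some $b\in G_\alpha$ and some $n$. Thus $Y$ agrees with an open set on a comeager set. ∎

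**Lemma 12.** *In $V$, every $\mathrm{OD}(a)$ set of reals $X\not\subseteq L[a]$ has a perfect subset.*

*Proof.* Let $X_b$ be the set obtained by substituting $b$ for $a$ in the definition of $X$. Choose a small $Q$, names $\sigma,\tau$ and a generic $g$ with $\sigma[g]=a$ and $\tau[g]\in X\setminus L[a]$. By Lemma 8(b), after restricting $Q$ to a member of $g$, we may assume that
$$\tau[h]\in X_{\sigma[h]}\setminus L[\sigma[h]]\quad\text{for every generic }h.$$

Let $A$ be the subalgebra generated by the range of $\sigma$, and let $K=g\cap A$. Then $L[K]=L[a]$. Apply Lemma 9 to $K$ and the full coupling $Q\otimes_AQ$ with its two canonical embeddings.

The map $z\mapsto\tau[g_z]$ is continuous and takes values in $X\setminus L[a]$. If $y$ and $z$ are not $E_0$-equivalent, mutual genericity gives $L[g_y]\cap L[g_z]=L[a]$, so $\tau[g_y]\neq\tau[g_z]$. Restrict the map to a perfect set of pairwise $E_0$-inequivalent reals. ∎

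**Proof of Theorem 1.** The Baire property is Lemma 11. Let $E$ be $\mathrm{OD}(a)$. Let $E^b$ be the relation obtained by substituting $b$ for $a$ in its definition if that is an equivalence relation, and equality otherwise. Apply Theorem 2 to the OD relation
$$(b,x)\,E^*\,(b',y)\iff b=b'\text{ and }x\,E^b\,y$$
on $2^\omega\times2^\omega\cong2^\omega$.

Each digit of $b$ defines an invariant OD set, so $b$ is constant on each fibre of $U$. If every fibre inside $\{a\}\times2^\omega$ is a single class, then $x\mapsto U(a,x)$ is the required reduction. Otherwise one of these fibres yields a continuous embedding of $E_0$ into $E$.

If both alternatives held, there would be a ROD reduction of $E_0$ to equality on $2^\omega$. By Lemma 11 and the topological zero–one law, it would be constant on a comeager set. This is impossible, since $E_0$-classes are countable. ∎

**Proof of Corollary 3.** The model $L(\mathbb R)^V$ satisfies ZF + DC, and all its sets of reals are ROD in $V$.

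Conversely, let $Y$ be an OD set of reals. Lemma 8(b) gives a sequence $\langle t_\xi\rangle\in L$ such that
$$Y=\{\tau_\xi[g]:\xi<\omega_1,\ g\text{ is }Q_\xi\text{-generic},\ t_\xi\in g\}.$$
Every generic for a small algebra is constructible from a real, so $Y\in L(\mathbb R)$. Taking sections, all ROD sets of reals lie in $L(\mathbb R)$. Thus the Baire property and the dichotomy of Theorem 1 hold there for all sets.

If $E$ is reducible to equality, its quotient is in bijection with an $\mathrm{OD}(a)$ set $X$ of reals, for some $a$. By Lemma 12, either $X\subseteq L[a]$ or $X$ has a perfect subset. In $L(\mathbb R)$ the first case gives $|X|\le\aleph_1$, and the second gives $|X|=2^{\aleph_0}$. Finally, $\aleph_1\ne2^{\aleph_0}$ there, because the Baire property rules out a well-ordering of the reals. ∎

## 7. Proof of Theorem 4

We now work in Solovay's model. The proof relativizes to $L[a]$, so we omit $a$. We use the following standard facts [So]:

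* $\omega_1$ is inaccessible in $L[x]$ for every real $x$;
* every real is the value of a name for an algebra in $L_{\omega_1}$;
* Lemma 8(b) holds for these algebras;
* every $\mathrm{OD}(x)$ subset of $L$ belongs to $L[x]$.

List all pairs in $L_{\omega_1}$ consisting of an algebra and a name for it, in $<_L$-order, as $(Q_\xi,\tau_\xi)$, $\xi<\omega_1$. Define $\sim$, $A_\xi$, $\xi(x)$ and $K(x)$ as in §5.

By Kanovei's theorem, $E$ has an OD reduction to equality on $2^{<\omega_1}$. So distinct $E$-classes are separated by invariant OD sets. With (F1), this gives, for $Q_\xi$-generics,
$$g\sim h\iff g\cap A_\xi=h\cap A_\xi.\tag{3}$$
Therefore $x\mapsto(\xi(x),K(x))$ is a reduction of $E$ to equality. We show that it can be computed locally.

Given $x$ and $\xi$, let
$$s=\big\langle(Q_\eta,\ \tau_\eta,\ \mathcal P(Q_\eta)\cap L,\ \mathcal P(Q_\eta^2)\cap L[x]):\eta\le\xi\big\rangle\in\mathrm{HC}.$$
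Let $c$ be any real such that $x$ and $s$ belong to the countable set $m=\mathrm{HC}^{L[c]}$. For each $\eta\le\xi$ we have two facts.

* Suppose $q\in Q_\eta\setminus A_\eta$. Then $(q,\neg q)$ is a condition for $Q_\eta\otimes_{A_\eta}Q_\eta$. The constructible dense sets of conditions are countable in $m$, so $m$ contains a generic pair through it. By (3), this pair witnesses $q\notin A_\eta$.
* Suppose $\tau_\eta[g]\,E\,x$. Then $K=g\cap A_\eta$ is $\mathrm{OD}(x)$, so $K\in L[x]$. Hence $m$ contains a filter $h$ that is $Q_\eta/K$-generic over $L[K]$. By (3), $\tau_\eta[h]\,E\,x$.

So the statement "$(\xi(x),K(x))=(\xi,K)$" keeps its truth value when all quantifiers over generics, including those defining the $A_\eta$, are restricted to $m$. It thereby becomes a first-order statement about $(m,\in,E\cap m)$ with parameters $x,s,K$.

Over HC, membership in $L[x]$ is $\Sigma_1$, and completeness in $L$ of a given constructible Boolean algebra is $\Pi_1$. Hence the maps $(x,\xi)\mapsto s$ and $c\mapsto m$ are $\Delta_2$. Since $E$ is $\Delta_{n-1}^{\rm HC}$ and HC satisfies Collection, the map $m\mapsto E\cap m$ is $\Delta_{n-1}$.

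Quantifying existentially over $c$, and using $n-1\ge2$, we see that the graph of $x\mapsto(\xi(x),K(x))$ is $\Sigma_{n-1}^{\rm HC}$. The map is total, so its graph is $\Delta_{n-1}^{\rm HC}$.

Finally, code $(\xi,K)$ by $0^\xi1\chi\in2^{<\omega_1}$, where $\chi$ is the characteristic function of $K$ along the $<_L$-enumeration of $Q_\xi$. This coding is injective and $\Delta_2^{\rm HC}$. ∎
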